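\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ricci}
\DeclareMathOperator{\Hess}{Hess}
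\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\vs}{vs}

\begin{document}
\title{Biminimal Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the smooth maps between Riemannian manifolds which pull back biminimal submanifolds to biminimal submanifolds, in every dimension and codimension. They are the horizontally homothetic submersions with minimal fibres which satisfy one pointwise identity on the Ricci curvatures. This extends a construction of Loubeau and Montaldo and gives its converse. We classify these maps when: i) the fibres have dimension one; ii) the domain is a complete simply connected space form. Clifford systems provide further examples on open subsets of spheres.
\end{abstract}
\maketitle

\section{Introduction}

Solutions of a geometric variational problem are often found by solving the same problem on a smaller space and pulling back. One then wants to know which maps allow this. For harmonic functions the answer is the theorem of Fuglede and Ishihara \cite{Fu,Is}, with which the theory of harmonic morphisms begins. We answer the question for the following fourth-order problem.

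\begin{definition}[\cite{LM}]
Let $\lambda\in\R$. A submanifold of a Riemannian manifold is \emph{$\lambda$-biminimal} if its inclusion is critical for $\frac12\int|\tau|^2+\lambda E$ under normal variations, where $\tau$ is the tension field and $E$ the Dirichlet energy. Equivalently, its bitension field satisfies $[\tau_2]^\perp=\lambda\tau$. It is \emph{biminimal} if this holds for some $\lambda$, and \emph{free} biminimal if $\lambda=0$.
\end{definition}

Biminimal submanifolds are far more plentiful than biharmonic ones. Indeed, biharmonic hypersurfaces of non-positively curved space forms are minimal \cite{FHY}, whereas Loubeau and Montaldo \cite[Section~3]{LM} produce many non-minimal biminimal surfaces in these spaces. Their main theorem concerns a horizontally homothetic submersion $\phi:M^3(c)\to N^2$ from a space form, with minimal fibres and integrable horizontal distribution. If $\gamma$ is a curve in $N$ and $\phi^{-1}(\gamma)$ has Gaussian curvature $c$, then $\phi^{-1}(\gamma)$ is $2c$-biminimal exactly when $\gamma$ is free biminimal. A second theorem treats Riemannian submersions between space forms of the same two dimensions.

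We take the conclusion of these results as a definition.

\begin{definition}
Let $1\le p\le n-1$ and $\mu\in\R$. A smooth map $\phi:(M^m,g)\to(N^n,h)$ is a \emph{$(p,\mu)$-biminimal morphism} if its set $M_0$ of regular points is non-empty and, for every $\mu$-biminimal submanifold $P^p\subset N$, each component of $\phi^{-1}(P)\cap M_0$ is biminimal. The constant may depend on $P$ and on the component.
\end{definition}

Theorem~\ref{main} characterises these maps, with no assumption on the dimensions, the curvatures or the map. For hypersurfaces it says that $\phi$ must be a horizontally homothetic submersion with minimal fibres whose dilation $\Lambda$ satisfies, on horizontal vectors,
$$
\Ric^M-\tfrac{\lambda}{2}\,g+|\grad\ln\Lambda|^2g=\phi^*\bigl(\Ric^N-\tfrac{\mu}{2}\,h\bigr)
$$
for some constant $\lambda$, and that these conditions suffice. We then list all biminimal morphisms with one-dimensional fibres (Theorem~\ref{onedim}), and all those defined on $\R^m$, $\Sp^m$ or $\Hy^m$ (Theorem~\ref{global}).

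The closest earlier results deal with particular submersions. Besides \cite{LM}, Inoguchi \cite{In} studies biminimal Hopf cylinders in Sasakian three-dimensional space forms. Ou \cite{Ou} computes the bitension field of cylinders for Riemannian submersions $M^3\to N^2$ with geodesic fibres. Fetcu, Loubeau, Montaldo and Oniciuc \cite{FLMO} do so in any codimension for $\Sp^{2k+1}\to\mathbb{C}P^k$, and the normal part of their formula is a case of Proposition~\ref{exact}. We know of no earlier necessary condition. For minimal submanifolds the corresponding question is studied by Baird and Gudmundsson \cite{BG} and Riedler \cite{Ri}, and for biharmonic functions by Loubeau and Ou \cite{LO}.

\medskip
\noindent{\it Notation}. Everything is smooth, and $M$ and $N$ are connected. Submanifolds are embedded but need not be closed. We put $q=m-n$ and $r=n-p$. The Laplacians are $\Delta=\operatorname{div}\grad$ and $\Delta^\perp=\trace(\nabla^\perp)^2$. The mean curvature vector is $H=\trace B$, where $B$ is the second fundamental form. We abbreviate $\Ric(\xi,\xi)$ to $\Ric(\xi)$.

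\section{Local biminimal submanifolds}

Let $P^p\subset N$ have orthonormal frame $\{e_i\}$, and put $B_{ij}=B(e_i,e_j)$. For a normal field $\xi$, let $\cB\xi=\sum\la B_{ij},\xi\ra B_{ij}$. Let $\cR$ be the symmetric endomorphism of the normal bundle with $\la\cR\xi,\xi\ra=\sum K^N(e_i,\xi)$ for unit $\xi$, where $K^N$ is the sectional curvature. Set
$$
\cL_P=\Delta^\perp-\cB+\cR,\qquad \cJ_P=\Delta^\perp+\cB+\cR=\cL_P+2\cB .
$$
Then $[\tau_2]^\perp=\cL_PH$, so $P$ is $\mu$-biminimal if and only if
\begin{equation}\label{bim}
\cL_PH=\mu H .
\end{equation}
The Jacobi operator $\cJ_P$ linearises the mean curvature: for a variation $P_t$ with normal variation field $\xi$, we have $[\nabla_{\partial_t}H_{P_t}]^\perp=\cJ_P\xi$ at $t=0$, whether or not $P$ is minimal.

Fix $y\in N$ and a $p$-plane $E\subset T_yN$. In normal coordinates, a submanifold tangent to $E$ at $y$ is the graph of a map $u:E\to E^\perp$ with $u(0)=0$ and $Du(0)=0$. Equation \eqref{bim} becomes an elliptic system
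$$
\mathcal E(z,j^4u):=g_P^{ij}g_P^{kl}u_{ijkl}+b(z,j^3u)=0,
$$
where the induced metric $g_P$ depends on $(z,j^1u)$. At the origin the leading term is the Euclidean bilaplacian $\Delta_0^2u$. The next lemma follows from the usual rescaling argument for elliptic systems (cf.\ \cite{NW}).

\begin{lemma}\label{jets}
Every such $4$-jet which satisfies \eqref{bim} at $y$ is the jet of a $\mu$-biminimal submanifold. In particular, $T_yP$, $B(y)$ and $\nabla^\perp H(y)$ can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
Let $u_0$ be the polynomial of degree at most four with the given jet. On the closed unit ball of $E$, consider the H\"older spaces
$$
\mathcal X=\{v\in C^{4,1/2}: j^4v(0)=0\},\qquad \mathcal Y=\{w\in C^{0,1/2}:w(0)=0\}.
$$
For $u(z)=u_0(z)+\epsilon^4v(z/\epsilon)$, put $\Phi(\epsilon,v)(\zeta)=\mathcal E(\epsilon\zeta,j^4u(\epsilon\zeta))$. This extends to a smooth map from a neighbourhood of the origin of $\R\times\mathcal X$ to $\mathcal Y$, with $\Phi(0,v)=\Delta_0^2v$.

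The operator $\Delta_0^2:\mathcal X\to\mathcal Y$ has a bounded right inverse: solve the Dirichlet problem twice and subtract the Taylor polynomial of degree four, which is biharmonic because $w(0)=0$. The implicit function theorem gives a solution for small $\epsilon>0$, and it is smooth by elliptic regularity.

Finally, the equation at $y$ constrains only $D^4u(0)$, while $B(y)=D^2u(0)$ and $\nabla^\perp_{e_i}H(y)=\Delta_0u_i(0)+(\text{a function of }B(y))$.
\end{proof}

\section{Inverse images under horizontally conformal submersions}

Let $\phi:M\to N$ be a submersion. We write $\cV$ and $\cH$ for its vertical and horizontal distributions, and also for the projections onto them. The map is \emph{horizontally conformal}, with dilation $\Lambda>0$, if $\phi^*h=\Lambda^2g$ on $\cH$. Assume this, and put
$$
\sigma=\ln\Lambda,\qquad U=\cH\grad\sigma,\qquad W=\cV\grad\sigma .
$$
The map is \emph{horizontally homothetic} if $U=0$. Let $\kappa$ be the mean curvature vector of the fibres and $A_\xi$ their shape operator.

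We identify $T_{\phi(x)}N$ isometrically with $\cH_x$, by sending a vector to $\Lambda$ times its horizontal lift. For vector fields $X,Y$ on $N$ and $V$ vertical, the Koszul formula gives
\begin{equation}\label{koszul}
\begin{aligned}
\cH\nabla_XY&=\Lambda\nabla^N_XY+\la X,Y\ra U-\la U,Y\ra X,\\
\cV\nabla_XY&=\tfrac12\cV[X,Y]+\la X,Y\ra W,\\
\cH\nabla_VX&=I_VX,\qquad\text{where }\la I_VX,Y\ra=-\tfrac12\la[X,Y],V\ra .
\end{aligned}
\end{equation}
Brackets are taken in $M$, and $\cV[X,Y]$ is tensorial in $X,Y\in\cH$.

Let $P^p\subset N$ have second fundamental form $B$, mean curvature vector $H$ and normal connection $D$. Put $S=\phi^{-1}(P)$. At $x\in S$ we have $T_xS=E\oplus\cV_x$, with $E=T_{\phi(x)}P$, and the normal space is $E^\perp\subset\cH_x$. For $X,Y$ tangent to $P$, $\xi$ normal to $P$ and $V,V'$ vertical, \eqref{koszul} yields
\begin{equation}\label{sff}
\begin{gathered}
B_S(X,Y)=\Lambda B(X,Y)+\la X,Y\ra U^\perp,\qquad B_S(V,X)=(I_VX)^\perp,\\
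\la B_S(V,V'),\xi\ra=\la A_\xi V,V'\ra,\qquad
\nabla^\perp_X\xi=\Lambda D_X\xi,\qquad \nabla^\perp_V\xi=(I_V\xi)^\perp .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{mean}
H_S=\Lambda H+Z^\perp,\qquad\text{where } Z=pU+\kappa .
\end{equation}

\begin{lemma}\label{leading}
Write $\equiv$ for equality up to an affine function of $B$ whose coefficients depend only on $(x,E)$. Then
\begin{equation}\label{lead}
\cL_SH_S\equiv\Lambda^3\cL_PH+\Lambda^2\Bigl(D_{(4U-2Z)^\top}H-2\cB Z^\perp-|H|^2U^\perp\Bigr),
\end{equation}
where $\cB$ is the operator of $P$.
\end{lemma}

\begin{proof}
Take an orthonormal frame $\{X_i\}$ of $P$ which is geodesic at $\phi(x)$, and a vertical orthonormal frame $\{V_a\}$. At $x$, the horizontal parts of $\sum\nabla^S_{X_i}X_i$ and $\sum\nabla^S_{V_a}V_a$ are $(p-1)U^\top$ and $\kappa^\top$. Hence \eqref{sff} gives
$$
\Delta_S^\perp H\equiv\Lambda^2\trace D^2H+\Lambda D_{(2U-Z)^\top}H .
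$$
Since $\Delta_S\Lambda=\trace_S\Hess\Lambda+\Lambda\la U,H_S\ra$, it follows that
$$
\Delta_S^\perp(\Lambda H)\equiv\Lambda^3\trace D^2H+\Lambda^2D_{(4U-Z)^\top}H+\Lambda^2\la U,H\ra H .
$$
Next, $Z$ is a vector field on $M$ which does not depend on $P$. For $e$ tangent to $S$, we have $\nabla^\perp_eZ^\perp=(\nabla_eZ)^\perp-B_S(e,Z^\top)$. Differentiating again and using the Codazzi equation,
$$
\Delta^\perp_SZ^\perp\equiv-\nabla^\perp_{Z^\top}H_S-\cB_SZ^\perp\equiv-\Lambda^2D_{Z^\top}H-\Lambda^2\cB Z^\perp .
$$
Finally, by \eqref{sff} and \eqref{mean},
$$
\cB_SH_S\equiv\Lambda^3\cB H+\Lambda^2\bigl(\cB Z^\perp+|H|^2U^\perp+\la U,H\ra H\bigr).
$$
The curvature terms are affine in $B$. Adding up gives \eqref{lead}.
\end{proof}

When $U=\kappa=0$ there is an exact formula. Let $\Delta^\cV$ be the Laplacian of the fibres.

\begin{proposition}\label{exact}
Let $\phi$ be a horizontally homothetic submersion with minimal fibres. Then
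\begin{equation}\label{transfer}
\cL_SH_S=\Lambda^3\cL_PH+\Theta_EH_S ,
\end{equation}
where $\Theta_E$ is a symmetric endomorphism of $E^\perp$ depending only on $(x,E)$. For an orthonormal basis $X_1,\dots,X_p,\xi,Y_1,\dots,Y_{r-1}$ of $\cH_x$ with $X_i\in E$, it is given by either of the expressions
\begin{align}
\la\Theta_E\xi,\xi\ra&=2\Delta^\cV\sigma-2p|W|^2-2|A_\xi|^2-\sum_i|\cV[X_i,\xi]|^2\label{th1}\\
&=2\Ric^M(\xi)-2\Ric^N(d\phi(\xi))+2r|W|^2+\sum_j|\cV[Y_j,\xi]|^2.\label{th2}
\end{align}
\end{proposition}

\begin{proof}
We have $H_S=\Lambda H$ for every $P$. A variation of $P$ with normal field $\xi$ lifts horizontally to a variation of $S$ with field $\Lambda^{-1}\xi$, along which $\Lambda$ is constant. Differentiating $H_S=\Lambda H$ along it gives
\begin{equation}\label{jac}
\cJ_S(\Lambda^{-1}\xi)=\Lambda\,\cJ_P\xi .
\end{equation}
As $d\sigma$ vanishes on $\cH$, it vanishes on brackets of horizontal fields. Thus
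\begin{equation}\label{IW}
I_W=0,
\end{equation}
and $\nabla^\perp_W\xi=0$ by \eqref{sff}. Since $\grad_S\sigma=W$, we get
\begin{equation}\label{pm}
\cJ_S(\Lambda^{\pm1}\xi)=\Lambda^{\pm1}\bigl(\cJ_S\xi+(\pm\Delta_S\sigma+|W|^2)\xi\bigr),
\end{equation}
where $\Delta_S\sigma=\Delta^\cV\sigma-p|W|^2$ by \eqref{koszul}. Taking $\xi=H$ in \eqref{jac} and \eqref{pm}, we find
$$
\cJ_SH_S=\Lambda^3\cJ_PH+2(\Delta_S\sigma)H_S .
$$
On the other hand, \eqref{sff} shows that, for unit $\xi$,
\begin{equation}\label{BS}
\la\cB_S\xi,\xi\ra=\Lambda^2\la\cB\xi,\xi\ra+|A_\xi|^2+\tfrac12\sum_i|\cV[X_i,\xi]|^2 .
\end{equation}
As $\cL=\cJ-2\cB$, this proves \eqref{transfer} with \eqref{th1}.

Now apply \eqref{jac}, \eqref{pm} and \eqref{BS} to a hypersurface of $N$ and its unit normal $\xi$. The second fundamental form of the hypersurface cancels, leaving
\begin{multline*}
\Delta^\cV\sigma-|A_\xi|^2=\Ric^M(\xi)-\Ric^N(d\phi(\xi))+n|W|^2\\
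+\tfrac12\sum_i|\cV[X_i,\xi]|^2+\tfrac12\sum_j|\cV[Y_j,\xi]|^2 .
\end{multline*}
Substituting this into \eqref{th1} gives \eqref{th2}.
\end{proof}

We shall also need O'Neill's formula for horizontally homothetic submersions \cite[Section~11.2]{BW}. For orthonormal $X,Y\in\cH$ it reads
\begin{equation}\label{oneill}
K^M(X,Y)=\Lambda^2K^N(X,Y)-|W|^2-\tfrac34|\cV[X,Y]|^2 .
\end{equation}

\section{The characterisation of biminimal morphisms}

\begin{theorem}\label{main}
Let $1\le p\le n-1$, $r=n-p$ and $\mu\in\R$. A smooth map $\phi:M^m\to N^n$ is a $(p,\mu)$-biminimal morphism if and only if the following two conditions hold.
\begin{itemize}
\item[a)] $\phi$ is a horizontally homothetic submersion with minimal fibres. In particular, it has no critical points.
\item[b)] There is a constant $\lambda$ such that, for all orthonormal horizontal vectors $\xi,Y_1,\dots,Y_{r-1}$,
\begin{multline*}
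2\Ric^M(\xi)-2\Ric^N(d\phi(\xi))+2r|\grad\ln\Lambda|^2\\
+\sum_{j=1}^{r-1}|\cV[Y_j,\xi]|^2=\lambda-\mu\Lambda^2 .
\end{multline*}
\end{itemize}
In this case, a submanifold $P^p\subset\phi(M)$ is $\mu$-biminimal if and only if $\phi^{-1}(P)$ is $\lambda$-biminimal, and it is minimal if and only if $\phi^{-1}(P)$ is minimal.
\end{theorem}

\begin{proof}
Suppose that a) and b) hold. Then $\Theta_E=\lambda-\mu\Lambda^2$ and $H_S=\Lambda H$, so \eqref{transfer} becomes
$$
\cL_SH_S-\lambda H_S=\Lambda^3(\cL_PH-\mu H).
$$
This proves sufficiency and the last assertion.

Conversely, let $\phi$ be a $(p,\mu)$-biminimal morphism. Fix $x\in M_0$ and put $y=\phi(x)$. Let $g_x$ be the inner product on $T_yN$ obtained from $g$ by horizontal lifting to $x$. Write $P$ as the graph of $u$ as in Section~2, and give $D^ju(0)$ the weight $j-1$.

In coordinates adapted to the submersion, $S=\phi^{-1}(P)$ is the graph of the same $u$. Therefore $H_S(x)$ and $\cL_SH_S(x)$ are polynomials in the derivatives of $u$, of weights at most $1$ and $3$, with coefficients depending smoothly on $(x,E)$. Multiplying $g$ and $h$ by $t^2$ and letting $t\to\infty$ shows that their parts of weights $1$ and $3$ are those of the \emph{linear model} $d\phi_x:T_xM\to T_yN$. In that model, $S$ is the product of $\cV_x$ with $P\subset(T_yN,g_x)$.

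\medskip\noindent
{\it Step 1: if $p\ge2$, then} a) {\it holds on $M_0$.}
Choose $B(y)$ so that $H_S(x)=0$. For any $\mu$-biminimal $P$ with this $2$-jet we have $\cL_SH_S(x)=0$, whatever the constant of $S$ may be.

By Lemma~\ref{jets}, we may add to the jet of $u$ any homogeneous quartic $v$ with $\Delta_0^2v=0$. This changes $\cL_SH_S(x)$ by the normal part of the lift of $\Delta_x^2v$, where $\Delta_x$ is the Laplacian of $g_x|_E$. Hence $\Delta_x^2v=0$ for all such $v$. So the symbols of $\Delta_0^2$ and $\Delta_x^2$ are proportional, and so are $h|_E$ and $g_x|_E$. As $E$ is arbitrary and $p\ge2$, the map $\phi$ is horizontally conformal on $M_0$.

By \eqref{mean}, the condition $H_S(x)=0$ fixes $H(y)$. It leaves $DH(y)$ and the trace-free part $B^\circ$ of $B(y)$ arbitrary. Lemma~\ref{leading} now shows that
$$
D_{(4U-2Z)^\top}H-2\sum\la B^\circ_{ij},Z^\perp\ra B^\circ_{ij}
$$
is an affine function of $B^\circ$ alone. Thus $(2U-Z)^\top=0$, and $\sum\la B^\circ_{ij},Z^\perp\ra^2=0$ for every $B^\circ$, that is, $Z^\perp=0$. This holds for all $E$, so $Z=U=0$, and then $\kappa=0$.

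\medskip\noindent
{\it Step 2: if $p=1$, then} a) {\it holds on $M_0$.}
A $\mu$-biminimal curve is determined by its initial point, its unit tangent $\bt$, and the normal vectors $H$ and $H'=D_\bt H$. Where $H_S\ne0$, the constant of $S$ is
$$
F(x,\bt,H,H')=\la\cL_SH_S,H_S\ra/|H_S|^2,
$$
the fourth derivative of the curve being eliminated by \eqref{bim}. Suppose that, locally uniformly on $\{H\neq0\}$,
$$
F(x,\bt,tH,t^2H')=t^dF_d(x,\bt,H,H')+O(t^{d-1})\qquad(t\to\infty).
$$
We claim that $F_d(x,\cdot)$ is constant along the free biminimal curves of the Euclidean space $(T_yN,h)$, as long as $H\ne0$.

To see this, take the $\mu$-biminimal curves with initial data $(\bt,tH,t^2H')$ at $y$, on intervals of length $O(1/t)$. After dilating normal coordinates by $t$, they converge smoothly to the Euclidean free biminimal curve with data $(\bt,H,H')$. Their horizontal lifts from $x$ shrink to $x$, and $F$ is constant along each lift. Dividing by $t^d$ proves the claim.

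We apply it to curves $\gamma$ lying in an arbitrary two-plane of $T_yN$. Let $\{\bt,\bn\}$ be the Frenet frame, $\theta$ the angle of $\bt$ and $k$ the signed curvature. Then $\theta'=k$ and $k''=k^3$, and the initial values of $\theta$, $k\neq0$ and $k'$ are arbitrary.

First take $d=2$, so that $F_2$ is computed in the linear model. Put $w(\theta)=g_x(\bt,\bt)^{-1/2}$ and let $\delta=w\,d/ds$ be differentiation with respect to $g_x$-arc-length. In the model, $H_S=\delta^2\gamma$ and $\cL_SH_S=[\delta^4\gamma]^\perp$. Modulo $\bt$, we have $\gamma''''=0$ and
$$
\delta^2\gamma=w^2\gamma'',\qquad
\delta^4\gamma=6w^3w'\gamma'''+(7w^2w'^2+4w^3w'')\gamma'' .
$$
Since $w'=w_\theta k$ and $w''=w_\theta k'+w_{\theta\theta}k^2$, we obtain
$$
F_2=\alpha k'+\beta k^2,\qquad \alpha=10ww_\theta,\qquad\beta=7w_\theta^2+4ww_{\theta\theta}.
$$
Its derivative is $(\alpha_\theta+2\beta)kk'+(\alpha+\beta_\theta)k^3$, which must vanish identically. Hence $\alpha_{\theta\theta}=2\alpha$. As $\alpha$ is periodic, it is zero, and $w$ is constant. So $\phi$ is horizontally conformal on $M_0$.

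Lemma~\ref{leading} now applies, and shows that we may take $d=1$, with
$$
F_1=\Lambda\,(ak'/k-bk),\qquad a=\la4U-2Z,\bt\ra,\qquad b=\la2Z+U,\bn\ra .
$$
The derivative of $F_1/\Lambda$ is $-ak'^2/k^2+(a_\theta-b)k'+(a-b_\theta)k^2$. Therefore $a=b=0$. This gives $Z=2U$ and $2Z+U=0$, so again $U=\kappa=0$.

\medskip\noindent
{\it Step 3: $\Theta_E+\mu\Lambda^2$ is a locally constant scalar on $M_0$.}
By \eqref{transfer}, $(\Theta_E+\mu\Lambda^2)H$ is a multiple of $H$ for each $\mu$-biminimal $P$, the factor being the constant of $S$. As $H(y)$ is arbitrary, $\Theta_E+\mu\Lambda^2$ is a scalar $\vartheta(x,E)$. Moreover, $\vartheta(x,T_{\phi(x)}P)$ is locally constant on $S$ wherever $H\ne0$.

The derivative of this function along $X\in E$ is the sum of a term independent of $B$ and of $\Lambda\,\partial_E\vartheta(B(X,\cdot))$. Here $\partial_E\vartheta$ is the differential along the Grassmannian, a linear form on $\operatorname{Hom}(E,E^\perp)$. Since $B$ is subject only to the open condition $\trace B\ne0$, we get $\partial_E\vartheta=0$. Thus $\vartheta$ depends only on $x$. Its differential vanishes on $E\oplus\cV_x$ for every $E$, hence on $T_xM$.

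\medskip\noindent
{\it Step 4: $M_0=M$.}
Otherwise there is a path $x_t$, $0\le t\le1$, with $x_t\in M_0$ for $t<1$ and $x_1\notin M_0$. The identity $d\phi\circ d\phi^*=\Lambda^2\operatorname{id}$ passes to the limit, so $\Lambda(x_t)\to0$. But \eqref{oneill} gives $|\grad\ln\Lambda|^2\le\Lambda^2K^N-K^M$, which is bounded along the path. This is a contradiction.

As $M$ is connected, $\vartheta$ is a constant $\lambda$, and b) follows from \eqref{th2}.
\end{proof}

\begin{remark}\label{iso}
If $r\geq 2$, condition b) forces $|\cV[X,Y]|$ to be the same for all orthonormal pairs $X,Y\in\cH_x$. Indeed, the quadratic form $Y\mapsto|\cV[Y,\xi]|^2$ on $\xi^\perp$ has the same trace on all $(r-1)$-planes, and $1\le r-1\le n-2$. So it is a multiple of the metric. The factor is the same for orthogonal unit vectors $\xi$, hence for all of them, since $n\ge3$.
\end{remark}

The expressions \eqref{th2} and \eqref{th1} give, respectively, the two families below.

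\begin{corollary}\label{fam}\quad
\begin{itemize}
\item[i)] Let $\phi:M\to N$ be a Riemannian submersion with minimal fibres between Einstein manifolds, with Einstein constants $\rho_M$ and $\rho_N$. For every $\mu$, it pulls back $\mu$-biminimal hypersurfaces to $\lambda$-biminimal ones, where $\lambda=\mu+2(\rho_M-\rho_N)$.
\item[ii)] The projection onto $N$ of a warped product $(Q\times N,\,g_Q+f^2h)$ is a $(p,\mu)$-biminimal morphism, with constant $\lambda$, if and only if
$$
2f\Delta_Q f+2(p-1)|\grad f|^2+\lambda f^2=\mu .
$$
\end{itemize}
\end{corollary}

\section{Biminimal morphisms with one-dimensional fibres}

\begin{theorem}\label{onedim}
A map $\phi:M^{n+1}\to N^n$ is a $(p,\mu)$-biminimal morphism, with constant $\lambda$, if and only if one of the following holds.
\begin{itemize}
\item[i)] Locally, $\phi$ is the projection of a warped product $dt^2+f(t)^2h$, where $2ff''+2(p-1)f'^2+\lambda f^2=\mu$.
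\item[ii)] $p=n-1$, and $\phi$ is a horizontally conformal submersion with constant dilation whose fibres are locally the orbits of a unit Killing field. The dual one-form $\eta$ of this field satisfies $|\iota_\xi d\eta|^2=\mu\Lambda^2-\lambda>0$ for all unit horizontal $\xi$.
\end{itemize}
\end{theorem}

In case ii), $M$ is locally a K-contact manifold, after a change of scale.

\begin{proof}
Both cases satisfy a), and they satisfy b) by \eqref{th1}.

Conversely, assume a) and b). The fibres are geodesics, so $A_\xi=0$. Let $\Omega$ be the open set where $\cH$ is not integrable. On $\Omega$ we have $W=0$ by \eqref{IW}. So $\Lambda$ is locally constant there, and \eqref{th1} gives
$$
\sum_{i=1}^p|\cV[X_i,\xi]|^2=\mu\Lambda^2-\lambda
$$
for all orthonormal horizontal $X_1,\dots,X_p,\xi$. Averaging over such families shows that the norm of the integrability tensor is locally constant on $\Omega$. Hence $\Omega$ is closed.

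Suppose that $\Omega=M$. Then $\mu\Lambda^2-\lambda>0$. If $p\le n-2$, we could choose every $X_i$ in the kernel of $\cV[\cdot,\xi]$, so $p=n-1$. The unit vertical field of a Riemannian submersion with geodesic fibres is Killing, and we are in case ii).

Suppose that $\Omega=\emptyset$. Then the unit vertical one-form is closed, say equal to $dt$, and $f=1/\Lambda$ depends only on $t$. So $g=dt^2+f^2h$, and Corollary~\ref{fam} gives case i).
\end{proof}

In the setting of \cite{LM}, the outcome is particularly simple.

\begin{corollary}
A map from a three-manifold of constant curvature $c$ to a surface is a $(1,0)$-biminimal morphism if and only if it is a horizontally homothetic submersion with minimal fibres. If $\cH$ is integrable, then $\lambda=2c$. Otherwise $c>0$ and $\lambda=-4c$.
\end{corollary}

\begin{proof}
Assume a), and put $\omega=|\cV[X,Y]|^2$ for an orthonormal basis $X,Y$ of $\cH$. By \eqref{th2} and \eqref{oneill}, $\Theta_E=2c-\frac32\omega$. On the open set where $\omega\ne0$, we have $W=0$ by \eqref{IW}, and \eqref{th1} gives $\Theta_E=-\omega$. So $\omega=4c$ there. By continuity, $\omega$ is identically $0$ or $4c$, and b) holds with $\mu=0$.
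\end{proof}

Thus, in the main theorem of \cite{LM}, the assumption on the Gaussian curvature can be dropped, and integrability only determines the value of $\lambda$. The remaining assumptions on $\phi$ are necessary.

\begin{remark}
No open subset of $\mathrm{Sol}$ admits a horizontally homothetic submersion with minimal fibres to a surface \cite[Section~5]{LM}. By Theorem~\ref{main}, there is then no map at all from such a set to a surface which is a biminimal morphism.
\end{remark}

\section{Biminimal morphisms on space forms}

\subsection{Globally defined maps}
The space forms below have curvature $c\in\{0,1,-1\}$. Composing a biminimal morphism with a local homothety of the target only rescales $\mu$.

\begin{theorem}\label{global}
Let $M$ be $\R^m$, $\Sp^m$ or $\Hy^m$, and let $q=m-n\ge1$. Up to an isometry of $M$ and composition with a local homothety, the $(p,\mu)$-biminimal morphisms $M\to N^n$ are exactly the following.
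\begin{itemize}
\item[i)] The orthogonal projection $\R^m\to\R^n$, for all $p$ and $\mu$, with $\lambda=\mu$.
\item[ii)] The Hopf fibrations, for $p=n-1$ and all $\mu$, with $\lambda=\mu-4q$.
\item[iii)] The Hopf fibrations $\Sp^7\to\Sp^4(\frac12)$ and $\Sp^{15}\to\Sp^8(\frac12)$, for all $p$ and $\mu$, with $\lambda=\mu-4p$.
\item[iv)] The nearest-point projection $\Hy^m\to\Hy^n$, for all $p$, with $\mu=-2(p-1)$ and $\lambda=-2(p+q-1)$.
\item[v)] The projection $\Hy^m\to\R^n$ onto the first $n$ coordinates of the half-space model, for all $p$, with $\mu=0$ and $\lambda=-2(p+q-1)$.
\end{itemize}
\end{theorem}

Harmonic morphisms between space forms with totally geodesic fibres and integrable horizontal distribution were studied by Gudmundsson \cite{Gu}. For $c\le0$, the work lies in proving these two properties. For $c=1$, Step~1 below is also a consequence of a theorem of Ou and Wilhelm \cite{OW}.

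\begin{proof}
The maps i), iv) and v) are projections of warped products. In the last two cases $Q=\Hy^q$, $\Hess f=fg_Q$ and $|\grad f|^2=f^2+c'$, where $c'$ is the curvature of the target. Corollary~\ref{fam} then gives the stated constants, and no others.

The base of a Hopf fibration is Einstein with $\rho_N=n-1+3q$, which gives ii). If $r\ge2$, Remark~\ref{iso} and \eqref{oneill} force the base to have constant curvature. Then $|\cV[X,Y]|^2=4$ for orthonormal $X,Y$, and \eqref{th1} gives iii).

Now let $\phi$ be any $(p,\mu)$-biminimal morphism on $M$, and put $f=1/\Lambda$.

\medskip\noindent
{\it Step 1: either $f$ is constant, or $c=-1$ and $|\grad f|^2=a+bf^2$ with constants $a\le0<b$.}
Fix orthonormal vectors $\xi,Y_j$ at a point of $N$, and eliminate $|\cV[Y_j,\xi]|^2$ from b) by means of \eqref{oneill}. The coefficient of $|W|^2$ becomes $(2r+4)/3\ne0$. Hence
$$
|\grad f|^2=a\circ\phi+bf^2,
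$$
for a function $a$ on $N$ and a constant $b$.

Suppose that $f$ is not constant. A unit-speed gradient line of $f$ lies in a fibre and satisfies $f''=bf$. It can be continued in either direction until $f'$ vanishes. If $b\le0$, then $f$ would reach $0$ in the backward direction, so $b>0$. In the forward direction $f\to\infty$, while \eqref{oneill} gives $f'^2\le K^N-cf^2$. Therefore $b\le-c$, and $c=-1$.

In the backward direction $f^2$ tends to $-a/b$. As $f^2\ge-a/b$, with equality at critical points, $-a/b$ is the infimum of $f^2$ on each fibre. Since $M$ is complete and $f$ is constant along horizontal curves, every curve of $N$ lifts horizontally, and the lifts preserve $f$. So this infimum is the same on all fibres, and $a$ is a constant, with $a\le 0$.

\medskip
If $c=1$, then $\phi$ is a Riemannian submersion up to scale. Its lift to the universal cover of $N$ has connected fibres. By Gromoll and Grove \cite{GG} and Wilking \cite{Wi}, a Riemannian submersion of a round sphere $\Sp^m$, with connected fibres of dimension strictly between $0$ and $m$, is metrically congruent to a Hopf fibration. This settles the case $c=1$, and we assume from now on that $c\le0$.

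\medskip\noindent
{\it Step 2: if $f$ is not constant, then $b=1$, and $\nabla_XW=-|W|^2X$ for horizontal $X$ wherever $\grad f\ne0$.}
On $M'=\{\grad f\ne0\}$, put $\nu=\grad f/|\grad f|$ and $\beta=|\grad f|/f$, so that $W=-\beta\nu$. The field $\nu$ is geodesic. Along its integral curves, parametrised by $s\ge0$, the symmetric operator $G=\nabla\nu$ on $\nu^\perp$ satisfies $G'+G^2=1$. In a suitable parallel frame, $G$ is therefore diagonal, with entries $y_i'/y_i$, where $y_i=\cosh s+k_i\sinh s$ and $k_i\ge-1$.

Let $X$ be the horizontal field along such a curve determined by a fixed unit vector of $N$. By \eqref{koszul} and \eqref{IW}, $\cH GX=\beta X$ and $\cH X'=0$. For vertical $V$, we have $\la X',V\ra=-\la X,\nabla_V\nu\ra=-\la GX,V\ra$. Thus $X'=\beta X-GX$, and the components of $X$ are
$$
X_i(s)=X_i(0)\,\frac{f(s)}{f(0)\,y_i(s)} .
$$
Here $f$ grows like $e^{\sqrt b\,s}$, and each $y_i$ either equals $e^{-s}$ or grows like $e^s$. As $|X|=1$, we must have $b=1$. Differentiating $\beta=\la GX,X\ra$ now gives
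$$
\beta'=1-\beta^2-3|GX-\beta X|^2,
$$
whereas $f''=f$ gives $\beta'=1-\beta^2$. So $GX=\beta X$. Since $\beta$ is a function of $f$, the claim follows.

Note also that $M'$ is dense. Indeed $\Hess f(\nu,\nu)=f$ on $M'$, so the interior of $M\setminus M'$ can have no boundary point.

\medskip\noindent
{\it Step 3: the fibres are totally geodesic and $\cH$ is integrable.}
Put $\cV'=\cV\cap\nu^\perp$ on $M'$. If $f$ is constant, put $M'=M$ and $\cV'=\cV$ instead. The function $\bar c=c+|W|^2$ equals $a/f^2$ in the first case and $c$ in the second. So $\bar c\le0$, and $\bar c$ is constant on the level sets of $f$.

Regard $M$ as Euclidean space, or as the hyperboloid in Minkowski space, and put $e=W-cx$. By \eqref{koszul} and Step~2, a unit-speed horizontal lift of a geodesic of $N$ satisfies $x''=e$ and $e'=-\bar c\,x'$. If $\xi$ is its initial velocity, then
$$
x(s)=x+\sn(s)\,\xi+\vs(s)\,e(x).
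$$
Here $\sn''=-\bar c\sn$, $\sn(0)=0$, $\sn'(0)=1$, and $\vs(s)=\int_0^s\sn$.

Fix a unit vector $\xi$ of $N$, and let $x$ range over a level set $\Gamma$ of $f$ in the corresponding fibre, inside $M'$. Horizontal transport preserves the volume of the fibres, because they are minimal. It also preserves $f$ and $|\grad f|$. Hence $x\mapsto x(s)$ preserves the volume of $\Gamma$. Its differential is
$$
V\longmapsto V+\sn(s)\,(I_V\xi-A_\xi V)+\vs(s)\,CV,\qquad CV=\nabla_VW-cV,
$$
for $V\in\cV'$. By Step~2, the symmetric operators $A_\xi$ and $C$ preserve $\cV'$, and $A_\xi\nu=0$ when $\nu$ is defined. In particular, these images all lie in the fixed Euclidean space $T_xM$.

The exterior product of the images of an orthonormal basis of $\cV'$ has norm one for all real $s$. Its components are polynomials in $s$ if $\bar c=0$, and Laurent polynomials in $e^{\sqrt{-\bar c}\,s}$ if $\bar c<0$. Being bounded, they are constant. Therefore $I_V\xi=0$ and
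\begin{equation}\label{det}
\det\nolimits_{\cV'}\bigl(1-\sn(s)A_\xi+\vs(s)C\bigr)=1 .
\end{equation}
Together with \eqref{IW}, this shows that $\cH$ is integrable on $M'$.

The horizontal fields coming from $N$, and $\nu$ when it is defined, now form a parallel frame of the normal bundle of $\Gamma$ in $M$. By the Ricci equation, $C$ and all the $A_\xi$ commute on $\cV'$. On a common eigenvector, let $A_\xi$ act by the linear form $\ell(\xi)$ and $C$ by the number $\chi$. By \eqref{det}, the factor $1-\ell(\xi)\sn+\chi\vs$ is a unit of the ring of polynomials, or of Laurent polynomials. So it equals $1$ or $e^{\pm\sqrt{-\bar c}\,s}$, for every unit $\xi$.

As $n\ge2$, some unit $\xi$ has $\ell(\xi)=0$. For this $\xi$ the factor is even in $s$, so $\chi=0$. Then, for any $\xi$, the second derivative of the factor vanishes at $s=0$. So the factor is $1$, and $\ell=0$. Thus $A_\xi=0$ on $M'$, and both conclusions extend to $M$ by density.

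\medskip
Finally, let $\Sigma$ be a leaf of $\cH$. It is complete and totally umbilical, with curvature $\bar c\le0$. If $c=0$, it is an affine subspace. If $c=-1$, it is a totally geodesic $\Hy^n$, or else an equidistant hypersurface or a horosphere in a totally geodesic $\Hy^{n+1}$. In each case, the complete totally geodesic subspaces normal to $\Sigma$ are the fibres of one of the projections $\pi$ in i), iv) or v). By Step~3, $\phi$ is constant on them. As $\pi|_\Sigma$ is a homothety and $\phi|_\Sigma$ a local homothety, the theorem follows.
\end{proof}

\subsection{Examples from Clifford systems}
On open subsets of spheres there are further biminimal morphisms, for which the dilation is not constant and $\cH$ is not integrable. By Theorem~\ref{onedim}, this cannot happen with one-dimensional fibres.

Let $C_0,\dots,C_n$, with $n\ge2$, be symmetric endomorphisms of $\R^{m+1}$ such that $C_iC_j+C_jC_i=2\delta_{ij}$. Define
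$$
F:\Sp^m\to\R^{n+1},\qquad F(x)=(\la C_0x,x\ra,\dots,\la C_nx,x\ra).
$$
These quadratic maps are well known in the theories of harmonic morphisms \cite{OWo} and of singular Riemannian foliations \cite{Ra}.

\begin{proposition}
Let $1\le p\le n-1$. On each component of $\{F\ne0\}\subset\Sp^m$, the map $\phi=F/|F|$ into $\Sp^n$ is a $(p,2p-2)$-biminimal morphism, with $\lambda=2m-4r-6$.
\end{proposition}

\begin{proof}
For $v\in\R^{n+1}$, put $F_v=\la F,v\ra$. The Clifford relations give
$$
\la\grad F_v,\grad F_w\ra=4(\la v,w\ra-F_vF_w),\qquad \Delta F_v=-2(m+1)F_v .
$$
Fix $x$ and take $v\perp F(x)$. At $x$, we have $\grad\la\phi,v\ra=\grad F_v/|F|$. So $\phi$ is horizontally conformal, with $\Lambda=2/|F|$.

At the same point, $\grad|F|=\grad F_{\phi(x)}$ is orthogonal to $\grad F_v$ and has squared norm $4(1-|F|^2)$. Hence $U=0$, $|W|^2=\Lambda^2-4$ and $\Delta\la\phi,v\ra=0$ at $x$. Thus $\phi$ is harmonic. The tension field of a horizontally homothetic submersion is $-d\phi(\kappa)$, so the fibres are minimal.

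By \eqref{oneill}, $|\cV[X,Y]|^2=4$ for orthonormal horizontal $X,Y$. The left-hand side of b) is therefore
\begin{multline*}
2(m-1)-2(n-1)\Lambda^2+2r(\Lambda^2-4)+4(r-1)\\
=2m-4r-6-(2p-2)\Lambda^2 ,
\end{multline*}
as required.
\end{proof}

The dilation is non-constant unless $|F|\equiv1$, in which case $F$ is a Hopf fibration. For instance, each free biminimal curve of $\Sp^n$ gives a biminimal submanifold of codimension $n-1$ in $\Sp^m$, which is minimal only if the curve is a geodesic.

\begin{remark}
Theorem~\ref{main} is a complete criterion on any domain. We do not, however, give an explicit list of the maps which satisfy it on arbitrary open subsets of space forms when $q\ge2$. By the last proposition, such a list must contain all Clifford systems.
\end{remark}

\end{document}
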